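\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\def\vs{\vspace{0.3cm}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Ga{\mathbb{G}_a}
\def\Gm{\mathbb{G}_m}
\def\Bir{\mathsf{Bir}}
\def\Aut{\mathsf{Aut}}
\def\PGL{\mathsf{PGL}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\CH{\mathrm{CH}_0}
\def\Der{\mathrm{Der}}
\def\Frac{\mathrm{Frac}}
\def\tE{\widetilde{E}}

\begin{document}

\title{Cremona groups are not universal for unirational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex cubic hypersurface. For $m$ large, we show that an abstract embedding of $\Bir(X\times\P^m)$ in $\Bir(Y)$, where $Y$ has any dimension, makes the zero-cycles of $X$ a direct summand of those of $Y$. We deduce that there is a unirational variety whose group of birational transformations embeds in no \textsc{Cremona} group.
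\end{abstract}

\maketitle

\noindent The birational transformations of an irreducible complex variety $Y$ form a group $\Bir(Y)$, which we identify with the group $\Aut_\C(\C(Y))$ of automorphisms of its function field. For $Y=\P^r$ this is the \textsc{Cremona} group of rank $r$. All group homomorphisms below are abstract: no continuity is assumed.

\begin{thm}[\textsc{D\'eserti}, \cite{De}]
{\sl Up to conjugation, every non-trivial endomorphism of $\Bir(\P^2)$ is given by applying a field embedding $\lambda\colon\C\to\C$ to the coefficients.}
\end{thm}

\noindent \textsc{Cantat} proved that if $\Bir(\P^r)$ embeds in $\Bir(Y)$ and $\dim Y\leq r$, then $Y$ is rational of dimension $r$ (\cite{Ca}). \textsc{Urech} studied the algebraic embeddings with $\dim Y=r+1$ (\cite{Ur}). \textsc{Regeta}, \textsc{Urech} and \textsc{van Santen} showed that the isomorphism class of $\Bir(Y)$ determines whether $Y$ is rational (\cite{RUS}). These results need either an isomorphism or a target of small dimension.

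\noindent Without such a restriction one meets \emph{stable} rationality: if $V\times\P^r$ is rational for some $r$, then $\Bir(V)$ embeds in a \textsc{Cremona} group. Does an embedding exist for every unirational $V$? Finite groups and linear algebraic groups give no obstruction, since each of them embeds in a \textsc{Cremona} group. We find an obstruction in zero-cycles.

\noindent For a smooth projective variety $V$ and a field $F\supset\C$, let $\CH(V_F)_0$ be the \textsc{Chow} group of zero-cycles of degree zero. One calls $V$ \emph{universally $\CH$-trivial} if this group vanishes for all $F$. This holds if $V$ is stably rational. We write $V^\lambda$ for the base change of $V$ along $\lambda\colon\C\to\C$.

\begin{thm}\label{main}
{\sl Let $X$ be a smooth complex cubic hypersurface of dimension $n\geq3$, let $m\geq n+4$, and let $Y$ be a smooth complex projective variety. Suppose that a homomorphism
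$$\rho\colon\Bir(X\times\P^m)\to\Bir(Y)$$
is non-trivial on $\PGL_{m+1}(\C)$. Then there are a field embedding $\lambda\colon\C\to\C$ and correspondences with integer coefficients, $\Gamma'$ from $X^\lambda$ to $Y$ and $\Gamma$ from $Y$ to $X^\lambda$, such that
$$\CH(X^\lambda_F)_0\xrightarrow{\ \Gamma'_*\ }\CH(Y_F)_0\xrightarrow{\ \Gamma_*\ }\CH(X^\lambda_F)_0$$
is the identity for every field $F\supset\C$. In particular, if $Y$ is universally $\CH$-trivial, then so is $X$.}
\end{thm}

\noindent For cubics, the existence of an embedding of $\Bir(X\times\P^{n+4})$ in some \textsc{Cremona} group therefore lies between stable rationality and universal $\CH$-triviality. We do not claim that it is equivalent to either.

\noindent By \textsc{Voisin} (\cite{Vo}), a smooth cubic threefold is universally $\CH$-trivial if and only if the minimal curve class of its intermediate Jacobian is algebraic. By \textsc{Engel}, \textsc{de Gaay Fortman} and \textsc{Schreieder} (\cite{EGS}), this class is not algebraic for a very general cubic threefold. Hence:

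\begin{cor}
{\sl Let $X$ be a very general cubic threefold. The variety $X\times\P^7$ is unirational, but $\Bir(X\times\P^7)$ embeds in no \textsc{Cremona} group. More precisely, for every $r$, every homomorphism $\Bir(X\times\P^7)\to\Bir(\P^r)$ is trivial on $\PGL_8(\C)$.}
\end{cor}

\noindent In \cite{De} the field embedding comes from the theorem of \textsc{Borel} and \textsc{Tits} (\cite{BT}). We need a birational substitute for it. Call an automorphism $g$ of a field $E$ of characteristic zero \emph{unipotent} if $E$ is a purely transcendental extension $E_0(t_1,\dots,t_r)$ on which $g$ acts as a translation over $E_0$. For $f\in E$ there is then a unique $\phi\in E(T)$ with $g^\nu f=\phi(\nu)$ for all $\nu\in\Z$. The derivation $\log g\colon f\mapsto\phi'(0)$ thus depends only on $g$. Let $e_{ij}(a)$ denote the elementary matrices.

\begin{thm}\label{bt}
{\sl Let $k$ be an uncountable field of characteristic zero, $E$ a finitely generated extension of $\C$, and $\rho\colon\SL_3(k)\to\Aut_\C(E)$ a homomorphism with field of invariants $L$.
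\begin{enumerate}
\item[(i)] Each $\rho(e_{ij}(a))$ is unipotent, and its logarithm $\xi_{ij}(a)$ is additive in $a$.
\item[(ii)] The set $J=\{\sum f_\nu\otimes a_\nu\in L\otimes_\Q k\mid\sum f_\nu\,\xi_{ij}(a_\nu)=0\}$ is an ideal independent of $(i,j)$, and $A=(L\otimes_\Q k)/J$ has finite dimension over $L$.
\item[(iii)] The group $\SL_3(A)$, viewed as an algebraic group over $L$, has a rational action on a model of $E/L$ which induces $\rho$.
\end{enumerate}}
\end{thm}

\noindent We prove this at the end. For linear representations, finite-dimensional algebras appear in the same way in \cite{Ra}. The use of commuting families in the proof of (i) follows the method of \cite{CRX,RUS}. The image of $k$ is a $\Q$-subspace which spans $A$, so it is \textsc{Zariski} dense. Consequently $\SL_3(k)$, $\GL_2(k)$ and $k^*$ are dense in $\SL_3(A)$, $\GL_2(A)$ and $A^*$.

\vs

\noindent We say that a field extension $F'/F$ is \emph{pointed} if $F'$ is the function field of a smooth $F$-variety with an $F$-point. We use three classical facts in characteristic zero.

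\begin{enumerate}
\item[(a)] If a connected algebraic group $H$ acts rationally on a variety with function field $E$, then $E$ is the function field of a homogeneous space of $H$ over the field $E^H$ (\cite{We,Ro}).
\item[(b)] A homogeneous space of a split connected solvable linear group has a rational point (\cite{Bo}, 15.11). Here \emph{split} means that the quotient by the unipotent radical is a split torus.
\item[(c)] Let $P$ be an $F$-point of a smooth $F$-variety $W$, with $F\supset\C$. For smooth projective complex varieties $V$ there are specialization maps $\CH(V_{F(W)})\to\CH(V_F)$. They commute with correspondences and are left inverse to extension of scalars. They send the point defined by a morphism $f\colon W\to V_F$ to $f(P)$. (Apply \cite{Fu}, 20.3, along a flag of smooth subvarieties through $P$.)
\end{enumerate}

\begin{proof}[{\sl Proof of Theorem \ref{main}}]
The cubic is birationally the quotient of a rational variety by an involution $\iota$. A second copy of its function field is therefore contained in $\C(\P^m)$, and the chord construction links the two copies. We transport a relation between zero-cycles from the first copy to the second, where the action of algebraic groups allows us to specialize it.\vs

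\noindent{\sl 1. The transformations $\iota$ and $\theta$.} We recall the classical parametrization of degree two (\cite{CG}). Choose a line $\ell\subset X$, and coordinates $(a:b:x_0:\dots:x_{n-1})$ in which $\ell=\{x_0=\dots=x_{n-1}=0\}$. The equation of $X$ is
$$a^2L_1(x)+2abL_2(x)+b^2L_3(x)+(\text{terms of degree}\leq1\text{ in }a,b)=0.$$
Projection from $\ell$ makes $X$ birationally a conic bundle over $\P^{n-1}$. The generic conic acquires a point when we adjoin a square root of $\Delta=L_2^2-L_1L_3$.

Since $X$ is smooth along $\ell$, the binary forms $a^2L_1(x)+2abL_2(x)+b^2L_3(x)$ have no common zero, so $\Delta$ has rank $2$ or $3$. We may thus assume $\Delta=x_0x_1+q(x_2,\dots,x_{n-1})$. Setting $x_0=1$ gives $\C(\P^{n-1})=\C(u,s^2)$, where $s^2=\Delta$ and $u=(u^{(1)},\dots,u^{(n-2)})$. A smooth conic over this field which splits over $\C(u,s)$ has as function field the invariants of an involution
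\begin{equation}\label{inv}
(u,s,t)\mapsto(u,-s,c/t),\qquad c\in\C(u,s^2)^*,
\end{equation}
of $\C(u,s,t)$. Let $Z$ be a smooth projective model of $\C(u,s,t)$ on which this involution is regular and the quotient map $\pi\colon Z\to X$ is a morphism. Let $p\in X(\C(u,s,t))$ be the point defined by $\pi$.

Take $n+4$ of the affine coordinates of $\P^m$ and name them $u,s,w,y,z,y',z'$. All transformations below fix the other coordinates. Put
$$K=\C(X),\qquad k_0=\C(u,s,w),\qquad k=K(u,s,w,y,z),\qquad t=y/z.$$
We view $G=\Aut_\C(k)$ as a subgroup of $\Bir(X\times\P^m)$ fixing $y'$ and $z'$.

The group $\SL_3(k_0)$ acts on $k$ by projective substitutions of $(1:y:z)$. We embed $\GL_2(k_0)$ in it by $g\mapsto\mathrm{diag}(\det g^{-1},g)$, and denote by $S\simeq k_0^*$ the centre of $\GL_2(k_0)$. Let $h\in\GL_2(k_0)$ be the antidiagonal matrix with entries $1$ and $c$ which induces $t\mapsto c/t$. Let $\iota_0\in G$ change the sign of $s$, and put $\iota=\iota_0h$. Then $\iota$ induces \eqref{inv}, and $\iota^2\in S$.

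Let $x\in X(K)$ be the generic point, and let $x'\in X(k)$ be the third point of $X$ on the line through $x$ and $p$ (the composition law of \cite{Ma}). The substitution $x\mapsto x'$, with all the variables fixed, is an involution $\theta\in G$. Since $\iota$ and $S$ fix both $x$ and $p$, they commute with $\theta$.\vs

\noindent{\sl 2. The field embeddings.} Put $E=\C(Y)$. Apply Theorem \ref{bt} to $\SL_3(k)$ acting on $(1:y':z')$, and let $L$, $J$, $A$ be the result. As $\PGL_{m+1}(\C)$ is simple, $\rho$ does not kill the translation $y'\mapsto y'+1$, so $A\neq0$. The $L$-algebra homomorphisms $A\to\overline E$ give distinct field embeddings
$$\tau_1,\dots,\tau_d\colon k\to\overline E,\qquad d\geq1.$$
Their images generate a finite Galois extension $\tE$ of $E$, whose Galois group permutes them. We write $f_i=\tau_i(f)$ for $f\in k$. The elements of $\tau_i(\C)$ have roots of every order in $\tE$, so they are constants. Thus $\tau_i$ restricts to an embedding $\lambda_i\colon\C\to\C$.

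An element $g\in G$ conjugates $e_{12}(a)$ to $e_{12}(ga)$, so $\rho(g)\otimes g$ preserves $J$. Hence $\rho(g)$ extends to $\tE$, and each extension $\tilde g$ satisfies
\begin{equation}\label{equiv}
\tilde g\circ\tau_i=\tau_{\sigma(i)}\circ g
\end{equation}
for some permutation $\sigma$. The $g$ which have an extension with $\sigma=\mathrm{id}$ form a normal subgroup $G^0$ of finite index. That extension is unique, and we let $G^0$ act on $\tE$ in this way.

The group $G^0$ contains all divisible subgroups of $G$. It therefore contains $\SL_3(k_0)$, $\iota_0$, and the translations and special linear groups used below. Fix any extension $\tilde\theta$ of $\rho(\theta)$. By uniqueness, it commutes with the actions of $\iota$ and $S$ on $\tE$.

The $\tau_i$ are already distinct on $\C(w)$. Indeed, suppose that $\tau_i$ and $\tau_j$ agree there. Applying the translation $w\mapsto w+a$ to the equality $w_i=w_j$ gives $a_i=a_j$ for every $a\in K(u,s,y,z)$, so $i=j$.\vs

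\noindent{\sl 3. Subfields of $\tE$.} Put
$$M=\tE^{\GL_2(k_0)},\qquad E'=\tE^S.$$
Then $M$ contains all the $\tau_i(K)$ and $\tau_i(k_0)$, and $E'$ contains $M$ and the $t_i$. The element $\iota$ acts on $E'$ as an involution, and on $M$ as $\iota_0$. Consider the fields
$$F=\C(u_i,s_i,t_i\mid 1\leq i\leq d)^\iota\ \subset\ F'=M(t_1,\dots,t_d)^\iota\ \subset\ F''=(E')^\iota.$$

\noindent{\sl 3.a. The extension $\tE/M$ is pointed.} Apply Theorem \ref{bt} to the action of $\SL_3(k_0)$ on $\tE$. We get an algebra $A_0$ over a field $L_0$ which contains the $\tau_i(k_0)$. The logarithm of $y\mapsto y+a$ sends $y_i$ to $a_i$, so $\tau_i$ induces an $L_0$-algebra homomorphism $A_0\to L_0$. These $d$ homomorphisms are distinct by step 2.

The algebra $A_0$ has no other geometric point. To see this, note that the exchange of $(y,z)$ and $(y',z')$ conjugates our $\SL_3(k_0)$ to the subgroup $\SL_3(k_0)\subset\SL_3(k)$ of step 2. Linear relations between logarithms persist in the finite extension $\tE$. So $A_0$ is a quotient of a scalar extension of a subalgebra of $A$, and has at most $d$ geometric points.

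Thus the algebraic group $\GL_2(A_0)$ is an extension of $\GL_2^d$ by a unipotent group. By density, its field of invariants is $M$, and it acts on $t_i$ by homographies through the $i$-th factor. By (a), $\tE$ is the function field of a homogeneous space of this group over $M$. The map $(t_1,\dots,t_d)$ from that space to $(\P^1)^d$ is equivariant, hence regular and surjective. In particular the $t_i$ are algebraically independent over $M$. The fibre over an $M$-point is homogeneous under the stabilizer of that point, which is connected, solvable and split. It has an $M$-point by (b).\vs

\noindent{\sl 3.b. The extension $F''/F'$ is pointed.} In the same way, $E'$ is the function field of a homogeneous space of $\PGL_2(A_0)$ over $M$, which maps equivariantly onto $(\P^1)^d$. The generic fibre $\Phi$ of this map is homogeneous under the stabilizer $B$ of the generic point. Both $\Phi$ and $B$ are defined over $M(t_1,\dots,t_d)$.

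The element $\iota_0$ acts semilinearly on $A_0$ and preserves each of its maximal ideals. Since $h^2$ is central, conjugation by $\iota=\iota_0h$ is a semilinear involution of $\PGL_2(A_0)$. Hence $\iota$ descends $B$ and $\Phi$ to a connected solvable group $B'$ and a homogeneous space $\Phi'$ over $F'$. The function field of $\Phi'$ is $F''$.

The character group of $B$ has as a basis the characters by which $B$ acts on the tangent lines at $t_1,\dots,t_d$. Each of them is fixed by $\iota$, which preserves each factor of $(\P^1)^d$. So $B'$ is split, and (b) applies.\vs

\noindent{\sl 3.c. The field $M$.} For each $\alpha$, the group $\SL_3(\C(w))$ acts by projective substitutions of $(1:s:u^{(\alpha)})$. It normalizes $\GL_2(k_0)$, so it acts on $M$. We apply Theorem \ref{bt} to these actions.

By (i), the translation of one of the $n-1$ variables $u,s$ by an element of $\C(w)$ is unipotent on $M$. By step 2 and the linear independence of characters, there are $\varphi_1,\dots,\varphi_d\in\C(w)$ with $\det(\tau_i(\varphi_j))\neq0$. The translations of each variable by each $\varphi_j$ commute, so they extend to a rational action of $\Ga^{(n-1)d}$ on $M$. This action translates the $(n-1)d$ functions $u_i,s_i$ through an invertible matrix with invariant entries. If $M_1$ is its field of invariants, (a) gives
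\begin{equation}\label{M1}
M=M_1(u_i,s_i\mid 1\leq i\leq d),
\end{equation}
with the $u_i,s_i$ algebraically independent over $M_1$.

Now take $\alpha=1$. By (iii), the matrices $\mathrm{diag}(a^{-1},1,a)$, with $a\in\Q^*$, are dense in a split torus $\Gm$ which acts rationally on $M$. This torus acts with weight $1$ on the $s_i$ and with weight $2$ on the $u^{(1)}_i$. It fixes the other $u^{(\alpha)}_i$ and the $\tau_i(K)$. Its element $-1$ is $\iota_0$. If $M_0$ is its field of invariants, then
\begin{equation}\label{M0}
M=M_0(s_1),\qquad \tau_i(K)\subset M_0\subset F'',
\end{equation}
with $s_1$ transcendental over $M_0$.\vs

\noindent{\sl 3.d. The field $F'$ embeds over $F$ in a pointed extension of $F$.} Let $N\subset M_0$ be the field generated over $\C$ by the $s_i/s_1$, the $u^{(1)}_i/s_1^2$, and the $u^{(\alpha)}_i$ with $\alpha>1$. Then
$$F=N(s_1,t_1,\dots,t_d)^\iota,\qquad F'=M_0(s_1,t_1,\dots,t_d)^\iota.$$
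The displayed variables are algebraically independent over $M_0$, and $\iota$ fixes $M_0$. So $F'=\Frac(M_0\otimes_NF)$. By \eqref{M1} we have $M=\Frac(M_1\otimes_\C N)(s_1)$, which is pointed over $N$. Hence $\Frac(M\otimes_NF)$ is a pointed extension of $F$, and it contains $F'$.\vs

\noindent{\sl 4. Zero-cycles.} Put $\lambda=\lambda_1$ and $I=\{i\mid\lambda_i=\lambda\}$. For $i\in I$, applying $\tau_i$ to $x,p,x'$ gives points $x_i,p_i,x_i'$ of $X^\lambda$. They are defined over $M_0$, $F$ and $F''$ respectively.

The zero-cycle $\sum_{i\in I}x_i$ is invariant under the Galois group of $\tE/E$, so it comes from a zero-cycle on $X^\lambda_E$. Let $\Gamma$ be the closure of the latter in $Y\times X^\lambda$. Fix $o\in X^\lambda(\C)$. As $X^\lambda$ is unirational, $\CH(X^\lambda)=\Z[o]$. For a field $\Omega\supset\C$ put
$$Q(\Omega)=\CH(X^\lambda_\Omega)\big/\big(\Gamma_*\CH(Y_\Omega)+\Z[o]\big).$$
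This is functorial in $\Omega$. By (c), a pointed extension induces an injection on $Q$.

The class $\sum_{i\in I}[x_i]$ vanishes in $Q(\tE)$, since it is the image under $\Gamma_*$ of the generic point of $Y$. By 3.a it vanishes in $Q(M)$. By \eqref{M0} it vanishes in $Q(M_0)$, and hence in $Q(F'')$.

The automorphism $\tilde\theta$ preserves $F''$, because it commutes with $S$ and $\iota$. By \eqref{equiv} it sends $x_i$ to $x'_{\sigma(i)}$, where $\sigma$ preserves $I$. So $\sum_{i\in I}[x'_i]$ also vanishes in $Q(F'')$. The points $x_i,p_i,x'_i$ are the intersection of $X^\lambda$ with a line, so
$$[x_i]+[p_i]+[x'_i]=3[o]\quad\text{in }\CH(X^\lambda_{F''}).$$
Therefore $\sum_{i\in I}[p_i]$ vanishes in $Q(F'')$. By 3.b and 3.d,
\begin{equation}\label{rel}
\sum_{i\in I}[p_i]=0\quad\text{in }Q(F).
\end{equation}

\noindent{\sl 5. Specialization.} The $u_i,s_i,t_i$ are algebraically independent over $\C$. So $F$ is the function field of the quotient of $Z^{\lambda_1}\times\dots\times Z^{\lambda_d}$ by the diagonal involution. Project this quotient to $Z^{\lambda_1}/\iota$, whose function field is $K_1=\C(X^\lambda)$. The generic fibre $W$ is a twisted form of $Z^{\lambda_2}\times\dots\times Z^{\lambda_d}$ over $K_1$, and its function field is $F$.

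Since $Z$ is rational, $\iota$ has a fixed point on $Z$, by the holomorphic \textsc{Lefschetz} formula. This gives a $K_1$-point of $W$. The $p_i$, for $i\in I$, are morphisms $W\to X^\lambda_{K_1}$. At this $K_1$-point, $p_1$ takes as value the generic point $\eta$ of $X^\lambda$, and the other $p_i$ take values in $X^\lambda(\C)$. Specializing \eqref{rel} by (c), we get
$$[\eta]=\Gamma_*\beta+\nu[o],\qquad\beta\in\CH(Y_{K_1}),\quad\nu\in\Z.$$

Let $\Gamma'$ be a correspondence from $X^\lambda$ to $Y$ with generic fibre $\beta$. The diagonal of $X^\lambda$ is then rationally equivalent to the sum of $\Gamma\circ\Gamma'$, of $\nu[X^\lambda\times o]$, and of a cycle which does not dominate the first factor. The last two terms act as zero on zero-cycles of degree zero, over any field. This proves the first assertion.

If $Y$ is universally $\CH$-trivial, then so is $X^\lambda$. The extension $\lambda\colon\C\to\C$ is a union of finitely generated extensions, and these are pointed. The injectivity in (c) then shows that $X$ is universally $\CH$-trivial.
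\end{proof}

\begin{proof}[{\sl Proof of Theorem \ref{bt}}]
\noindent{\sl 1. Unipotence.} Fix $(i,j)$. Put $U=\rho(e_{ij}(k))$ and $E_0=E^U$. The diagonal matrices normalize $e_{ij}(k)$ and act on it by all the multiplications by $k^*$.\vs

\noindent{\sl 1.a.} The elements of $E$ with countable $U$-orbit form a field, finitely generated over $\C$ and stable under the diagonal matrices. Its pointwise stabilizer in $e_{ij}(k)\simeq k$ has countable index, so it is non-zero. It is also stable under $k^*$, so it is all of $k$. Thus every function with countable $U$-orbit lies in $E_0$. In particular $E_0$ is algebraically closed in $E$.\vs

\noindent{\sl 1.b.} Let $Y$ be a projective model of $E/\C$, and $O$ a projective model of $E/E_0$. We show that $U$ has bounded degree on $O$.

The group $\Bir(Y)$ is a countable union of algebraic families. Taking closures, we cover $U$ by countably many irreducible families, in each of which the members of $U$ are \textsc{Zariski} dense. All members of these families commute with each other and fix $E_0$. Let $\Lambda$ be the group generated by the $fg^{-1}$ with $f,g$ in the same family. Then $U\cap\Lambda$ has countable index in $U$, so $E^\Lambda=E_0$ by 1.a.

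The group $\Lambda$ is an increasing union of irreducible families. So the closure $W\subset Y\times Y$ of the graphs of its elements is already the closure of the graphs of one irreducible family $T$. The generic fibre of the first projection $W\to Y$ is a subvariety of $Y_E$ stable under the action of $\Lambda$ on $E$. It is therefore defined over $E_0$. It contains the generic point of $Y$, and hence the closure of that point over $E_0$. This means that $T$ moves a general point of $O$ through a dense subset of $O$.

Let $g\in U$ and let $P\in O(\overline{E_0})$ be general. Since $g$ commutes with $T$, its graph is the closure of the image of $T_{\overline{E_0}}$ under $f\mapsto(f(P),f(g(P)))$. This map is given by forms of a degree independent of $g$ and $P$. The degrees of the graphs are therefore bounded.\vs

\noindent{\sl 1.c.} By \textsc{Weil}'s theorem (\cite{We}; see also \cite{Ca}), a group of birational transformations of bounded degree is \textsc{Zariski} dense in an algebraic group acting faithfully on a birational model. We obtain a commutative algebraic group $\mathbf U$ over $E_0$. It has a dense orbit, so $O$ is birational to a $\mathbf U$-torsor, and $\mathbf U$ is connected.

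A suitable diagonal matrix induces a semilinear automorphism $\mu$ of $\mathbf U$, trivial on $\C$, with $\mu(g)=g^2$ for $g\in U$. Let $\mathbf A$ be the maximal abelian variety quotient of $\mathbf U$. By the \textsc{Lang--N\'eron} theorem (\cite{LN}), $\mathbf A(E_0)$ is finitely generated modulo the complex points of its $E_0/\C$-trace. As $U$ is divisible and dense, $\mathbf A$ equals its trace and $U$ maps to its complex points. Then $\mu$ induces an automorphism of the trace equal to multiplication by $2$. So $\mathbf A=0$, and $\mathbf U$ is linear.

A character of $\mathbf U$ is defined over a finite extension of $E_0$, so it maps the divisible group $U$ into $\C^*$. It is determined by these values. Hence $\mu$ acts on the character lattice as multiplication by $2$, and this lattice is zero. So $\mathbf U$ is a vector group and the torsor is trivial. Thus $E=E_0(t_1,\dots,t_r)$, and $U$ acts by translations. This proves (i).\vs

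\noindent{\sl 2. The algebra $A$.} Write the commutator relations of the elementary matrices for rational multiples of $a$ and $b$. They become identities of rational functions in the two multipliers. Expanding to order two gives
\begin{equation}\label{st}
[\xi_{ij}(a),\xi_{jl}(b)]=\xi_{il}(ab)\quad(i\neq l),\qquad
[\xi_{ij}(a),\xi_{i'j'}(b)]=0\quad(j\neq i',\ i\neq j').
\end{equation}
The common field of constants of these derivations is $L$, so their bracket is $L$-bilinear. It follows from \eqref{st} that $J$ is an ideal independent of $(i,j)$. It remains to bound its codimension.

Let $\mathfrak g$ be the Lie algebra over $\Q$ generated by the $\xi_{ij}(a)$. Give $\mathfrak g_E=E\otimes_\Q\mathfrak g$ the $E$-bilinear bracket. Put $R=E\otimes_\Q k$, and extend the $\xi_{ij}$ to $E$-linear maps $R\to\mathfrak g_E$; they still satisfy \eqref{st}. Let $\mathfrak h$ be the kernel of the evaluation map $\mathrm{ev}\colon\mathfrak g_E\to\Der_\C(E)$. It has finite codimension over $E$, and it is a subalgebra by the \textsc{Leibniz} rule.\vs

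\noindent{\sl 2.a.} A subspace $V\subset R$ of finite codimension which is closed under products contains an ideal of finite codimension, namely the kernel of $V\to\mathrm{End}_E(R/V)$. By \eqref{st} this applies to $\bigcap_{i\neq j}\xi_{ij}^{-1}(\mathfrak h)$, and gives an ideal $\mathfrak a$. Now put
$$V'=\{r\in\mathfrak a\mid[\xi_{ij}(r),\xi_{ji}(b)]\in\mathfrak h\text{ for all }b\in R\text{ and all }i\neq j\}.$$
The condition is automatic for $b\in\mathfrak a$, so $V'$ has finite codimension. For $r,r'\in\mathfrak a$ and distinct $i,j,l$, the \textsc{Jacobi} identity gives
$$[\xi_{ij}(rr'),\xi_{ji}(b)]=[\xi_{il}(r),\xi_{li}(r'b)]-[\xi_{jl}(rb),\xi_{lj}(r')]\in\mathfrak h.$$
So $V'$ contains $\mathfrak a^2$ and is closed under products. It therefore contains an ideal $\mathfrak b$ of finite codimension.

The span of the $\xi_{ij}(\mathfrak b)$ and the $[\xi_{ij}(\mathfrak b),\xi_{ji}(R)]$ lies in $\mathfrak h$. It is an ideal of $\mathfrak g_E$, because the bracket of $[\xi_{ij}(r),\xi_{ji}(b)]$ with $\xi_{i'j'}(b')$ is an integer multiple of $\xi_{i'j'}(rbb')$. When $\{i',j'\}\neq\{i,j\}$, this last fact follows directly from \eqref{st}. Otherwise, write $\xi_{i'j'}(b')$ as a bracket through the third index.\vs

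\noindent{\sl 2.b.} Let $\mathfrak i$ be the largest ideal of $\mathfrak g_E$ contained in $\mathfrak h$. By 2.a, $\xi_{12}^{-1}(\mathfrak i)$ has finite codimension in $R$. For $\delta\in\mathfrak g$, let $\delta'$ denote its action on the first factor of $E\otimes_\Q\mathfrak g$. We have
$$\mathrm{ev}(\delta'v+[1\otimes\delta,v])=[\delta,\mathrm{ev}(v)],\qquad v\in\mathfrak g_E.$$
So $\mathfrak i+\delta'\mathfrak i$ is an ideal contained in $\mathfrak h$, and $\delta'\mathfrak i\subset\mathfrak i$. A subspace stable under a set of derivations of $E$ is defined over their field of constants. Thus $\mathfrak i$ and $\xi_{12}^{-1}(\mathfrak i)$ are defined over $L$. The $L$-form of $\xi_{12}^{-1}(\mathfrak i)$ has finite codimension in $L\otimes_\Q k$ and is contained in $J$. This proves (ii).\vs

\noindent{\sl 3. The rational action.} By 1.c, the map $r\mapsto\exp\xi_{ij}(r)$ is a rational action of the vector group $A$ over $L$. By Gaussian elimination, there are a dense open subset $\mathcal O\subset\SL_3$ over $\Q$ and regular functions $q_\nu$ on $\mathcal O$ such that $g=\prod_\nu e_{i_\nu j_\nu}(q_\nu(g))$ for $g\in\mathcal O$. Put
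$$\psi(g)=\prod_\nu\exp\xi_{i_\nu j_\nu}(q_\nu(g)),\qquad g\in\mathcal O(A).$$
This is an algebraic family over $L$, and it agrees with $\rho$ on $\mathcal O(k)$. Since $\SL_3(k)$ is dense in $\SL_3(A)$, the identity $\psi(gg')=\psi(g)\psi(g')$ holds generically. So $\psi$ defines a rational action of $\SL_3(A)$. Every element of $\SL_3(k)$ is a product of two elements of $\SL_3(k)$ lying in any prescribed dense open subset, so this action induces $\rho$. This proves (iii).
\end{proof}

\end{document}
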